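\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dev}{dev}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{asmp}[theorem]{Assumption}

\begin{document}

\title[Atlas fluctuations out of equilibrium]{The Atlas model from an arbitrary profile:\\ out-of-equilibrium fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

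\begin{abstract}
We consider Brownian particles on the line, of which only the leftmost is pushed to the right. For an arbitrary macroscopic initial profile on the half-line, we show that the associated Stefan problem has a global classical solution and that the leftmost particle follows its free boundary. We then prove a functional central limit theorem for the deviation between the two. In particular, for a Poisson initial configuration of any intensity, the leftmost particle has Gaussian fluctuations of order $t^{1/4}$ around $\kappa\sqrt t$. We also find the limiting law of the name of the leftmost particle, confirming a conjecture of Cabezas, Dembo, Sarantsev and Sidoravicius.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Atlas model and its hydrodynamics}
The Atlas model is the finite or countable system
\begin{equation}\label{eq:sde}
dX_i(t)=\1_{\{I(t)=i\}}\,dt+dW_i(t),\qquad 0\le X_1(0)\le X_2(0)\le\cdots .
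\end{equation}
Here the $W_i$ are independent standard Brownian motions, $Y(t):=\min_iX_i(t)$ is the position of the leftmost particle, and $I(t):=\min\{i:X_i(t)=Y(t)\}$ is its \emph{name}. We always assume that $\sum_ie^{-\alpha X_i(0)^2}<\infty$ for all $\alpha>0$. Then \eqref{eq:sde} has a weak solution, unique in law, which is obtained from independent Brownian motions by a Girsanov transformation. Moreover, only finitely many particles visit a half-line $(-\infty,R]$ during a bounded time interval (see \cite{pp,iks,sar}).

For $b>0$ take such a system, whose initial configuration may depend on $b$, and set
\[
X^b_i(t):=bX_i(t/b^2),\quad Y^b(t):=bY(t/b^2),\quad I^b(t):=I(t/b^2),\quad Q^b_t:=b\sum_i\delta_{X^b_i(t)} .
\]
Cabezas, Dembo, Sarantsev and Sidoravicius \cite[Theorem 1.2]{cdss} treat the Poisson configuration of intensity $\lambda$ on $\R_+$. They show that as $b\to0$ the measures $Q^b_t$ converge to an explicit solution $u_\star(t,x)dx$ of a Stefan problem, and that $Y^b(t)\to\kappa\sqrt t$, where
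\begin{equation}\label{eq:kappa}
\kappa\,(1-\Phi(\kappa))=(1-\lambda/2)\,\Phi'(\kappa)
\end{equation}
and $\Phi$ is the standard normal distribution function.

Atar and Budhiraja \cite{ab} extend the convergence of $Q^b$ to initial profiles $\mu$ of polynomial growth, using a relaxed problem in which a measure replaces the free boundary. They obtain a continuous boundary when $\mu([0,x])\ge\lambda_0x$ for some $\lambda_0>0$ and all $x\ge0$. They prove that $Y^b$ converges to it when, in addition, the initial gaps are stochastically dominated by i.i.d.\ exponentials. For finitely many i.i.d.\ initial positions, Jettkant \cite{jet} describes the limit by a relaxed reflected equation. He obtains a continuous boundary when $\mu$ has a density of bounded variation that does not vanish at the origin.

Fluctuation theorems for \eqref{eq:sde} have, to our knowledge, been confined to stationary gaps. Dembo and Tsai \cite{dt} show that at the equilibrium intensity $\lambda=2$ the leftmost particle scales to a fractional Brownian motion of Hurst index $1/4$, and \cite{bbr} deals with the inhomogeneous stationary profiles. Away from equilibrium, Blore, Flynn and Hambly \cite{bfh} prove a central limit theorem for a different approximation of the supercooled Stefan problem. There, particles of subcritical Poisson intensity are absorbed by a monotone barrier whose position counts the absorbed particles.

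\subsection{Arbitrary profiles: main results}
We find the fluctuations of $Y^b$ out of equilibrium, and we remove the above restrictions on the initial profile. Call a measure $\mu\ne0$ on $\R_+=[0,\infty)$ \emph{admissible} if $\int e^{-\alpha x^2}\mu(dx)<\infty$ for all $\alpha>0$. Such a measure may have finite mass, atoms, or gaps in its support. The following is in force throughout.

\begin{asmp}\label{asmp}
As $b\to0$, $Q^b_0$ converges vaguely, in probability, to a non-random admissible $\mu$. For each $\alpha>0$ the variables $\int e^{-\alpha x^2}Q^b_0(dx)$ are tight.
\end{asmp}

The second requirement is the uniform version of the condition under which \eqref{eq:sde} was defined. We write $P_t$ for the Brownian semigroup, and $J\nu(x):=\int(x-z)_+\,\nu(dz)$. We first describe the limit.

\begin{prop}\label{prop:stefan}
For admissible $\mu$ there is a unique continuous $g\ge0$ on $\R_+\times\R$ with
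\begin{equation}\label{eq:g}
g(t,\cdot)=P_tJ\mu-\int_0^tP_{t-s}\1_{\{g(s,\cdot)>0\}}\,ds .
\end{equation}
The set $\Omega:=\{g>0\}$ equals $\{x>y(t)\}$, where $y\in C([0,\infty))\cap C^1((0,\infty))$ and $y(0)=\min\supp\mu$. For $t>0$ the measure $Q_t:=g_{xx}(t,\cdot)$ has a density $u(t,\cdot)$, which solves classically the Stefan problem
\begin{equation}\label{eq:stefan}
u_t=\tfrac12u_{xx}\ \text{ in }\Omega,\qquad u(t,y(t)^+)=2,\qquad 2y'(t)+\tfrac12u_x(t,y(t)^+)=0 ,
\end{equation}
with $Q_t\to Q_0=\mu$ vaguely as $t\downarrow0$. Moreover, for $t>0$ and $x>y(t)$,
\begin{equation}\label{eq:ubounds}
2\Big(1-\Phi\Big(\frac{x-y(0)}{\sqrt t}\Big)\Big)\le u(t,x)\le2+P_t\mu(x).
\end{equation}
\end{prop}

Some of our statements involve the condition
\begin{equation}\label{eq:start}
Y^b(0)\to y(0)\quad\text{in probability},
\end{equation}
which holds automatically when $0\in\supp\mu$.

\begin{theorem}\label{thm:lln}
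Let $b\to0$. For every bounded continuous $f$ that vanishes near $+\infty$, $Q^b_t(f)\to Q_t(f)$ in probability, uniformly on compact subsets of $[0,\infty)$. Further, $Y^b\to y$ in probability, uniformly on compact subsets of $(0,\infty)$, and on compact subsets of $[0,\infty)$ if \eqref{eq:start} holds.
\end{theorem}

For $s\ge0$ and $z\ge y(s)$, consider the Brownian motion reflected at $y$,
\[
U^{s,z}_t:=z+W(t)-W(s)+\max_{r\in[s,t]}\big(y(r)-z-W(r)+W(s)\big)_+ .
\]
For $t>s$, its distribution function and its density at the boundary are
\begin{equation}\label{eq:k}
\psi(s,z;t,x):=\Pb(U^{s,z}_t<x),\qquad k(s,z;t):=\psi_x(s,z;t,y(t)^+)
\end{equation}
(see Lemma \ref{lem:k}). With $\cW$ a space-time white noise, set
\begin{equation}\label{eq:zeta0}
\zeta_0(t):=\frac12\int_0^t\!\int_{y(s)}^\infty k(s,z;t)\sqrt{u(s,z)}\;\cW(ds,dz).
\end{equation}
Let $\cX$ be the Fr\'echet space of continuous $f$ on $\R$ for which all the norms $\sup_xe^{-\alpha x^2}|f(x)|$, $\alpha>0$, are finite. We equip $C((0,\infty))$ with locally uniform convergence. Here is our main result.

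\begin{theorem}\label{thm:clt}
The Gaussian process $\zeta_0$ has a version in $C((0,\infty))$, and its variance is positive and finite at each $t>0$.

\noindent
(a) Let $y^b$ be the boundary given by Proposition \ref{prop:stefan} for the initial measure $Q^b_0$. Then $b^{-1/2}(Y^b-y^b)$ converges in law to $\zeta_0$ in $C((0,\infty))$.

\noindent
(b) Suppose that \eqref{eq:start} holds and that $\xi^b:=b^{-1/2}(JQ^b_0-J\mu)$ converges in law in $\cX$ to some $\xi$, which we take independent of $\cW$. Then $b^{-1/2}(Y^b-y)$ converges in law in $C((0,\infty))$ to
\begin{equation}\label{eq:zeta}
\zeta(t):=\zeta_0(t)+\frac12\int_{y(0)}^\infty\xi(z)\,k_z(0,z;t)\,dz .
\end{equation}
\end{theorem}

Part (a) requires nothing beyond Assumption \ref{asmp}. In the setting of \cite{cdss}, part (b) reads as follows.

\begin{cor}\label{cor:ppp}
Start \eqref{eq:sde} from a Poisson process of intensity $\lambda>0$ on $\R_+$, with or without an extra particle at the origin, and let $\kappa$ solve \eqref{eq:kappa}. As $n\to\infty$, the process $n^{-1/4}(Y(nt)-\kappa\sqrt{nt})$ converges in law in $C((0,\infty))$ to a centered Gaussian process. In particular,
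\[
t^{-1/4}\big(Y(t)-\kappa\sqrt t\big)\stackrel{d}{\longrightarrow}N(0,\Sigma(\lambda))\qquad\text{as }t\to\infty,
\]
where $\Sigma(\lambda)\in(0,\infty)$ is given by
\[
\Sigma(\lambda)=\frac14\int_0^1\!\int_{\kappa\sqrt s}^\infty k(s,z;1)^2u_\star(s,z)\,dz\,ds+\frac\lambda4\int_0^\infty\Big(\int_x^\infty k(0,z;1)\,dz\Big)^2dx .
\]
\end{cor}

\begin{rmk}
For $\lambda=2$ we have $k(s,z;1)=2(1-s)^{-1/2}\Phi'(z/\sqrt{1-s})$, which gives $\Sigma(2)=\sqrt{2/\pi}$, in agreement with \cite{dt}. Our proof also yields the density fluctuations. In the setting of Theorem \ref{thm:clt}(b), for $f\in C^2_c(\R)$, the process $b^{-1/2}(Q^b_t-Q_t)(f)$ converges in law to $\int f''(x)\cD(t,x)dx$, with $\cD$ as in \eqref{eq:Drep}.
\end{rmk}

Our last result concerns the name of the leftmost particle. For $0<q<\mu(\R_+)$ put
\[
\mu^{-1}(q):=\inf\{x:\mu([0,x])>q\},\qquad f_t(q):=\tfrac12\,k(0,\mu^{-1}(q);t).
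\]

\begin{theorem}\label{thm:name}
Assume \eqref{eq:start} and fix $t>0$.

\noindent
(a) The function $f_t$ is a probability density on $(0,\mu(\R_+))$, and $bI^b(t)$ converges in distribution to the law with this density. Moreover, $b^{-1}\Pb(I^b(t)=\lceil q/b\rceil)\to f_t(q)$ at every continuity point $q$ of $f_t$.

\noindent
(b) For $0<q<\mu(\R_+)$, in probability,
\[
\int_0^t\1_{\{bI^b(s)\le q\}}\,ds\to\int_0^t\!\int_0^qf_s(q')\,dq'\,ds .
\]
\end{theorem}

For the Poisson configuration, part (a) says that $I(t)/\sqrt t$ has the limiting density $\frac12k(0,q/\lambda;1)$. This is the conjecture of \cite[Section 1.4]{cdss}, where the normalization is misprinted as $\sqrt t\,I(t)$. Part (b) identifies the limit of the occupation measure of the names, which is the other problem posed there.

\subsection{Sketch of proof of Theorem \ref{thm:clt}}
We integrate the empirical measure twice:
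\[
G^b(t,x):=JQ^b_t(x)=b\sum_i(x-X^b_i(t))_+ .
\]
Since $G^b(t,x)>0$ exactly when $x>Y^b(t)$, It\^o's formula closes up. It shows that $G^b$ solves the obstacle problem $G_t=\frac12G_{xx}-\1_{\{G>0\}}$, up to a noise of size $\sqrt b$. This problem has a comparison principle whichever way its boundary moves (Section \ref{sec:obstacle}), and from it we get Proposition \ref{prop:stefan} and Theorem \ref{thm:lln} (Section \ref{sec:stefan}).

Because $g\approx(x-y(t))_+^2$, an error $\sqrt b$ in $G^b$ locates $Y^b$ only to within about $b^{1/4}$. In Section \ref{sec:clt} we use the fact that few particles are near the edge, so that the noise is smoother there than in the bulk. As a result, if $|Y^b-y|\le H$, then $|G^b-g|\le CH\sqrt b$ within distance $H$ of the edge. This gives $H^2\le CH\sqrt b$, which is the correct order. The same estimate, applied to a translate of $g$, identifies the limit. Section \ref{sec:name} proves Theorem \ref{thm:name}, by showing that $I(t)$ is stochastically increasing in $t$.

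Several ingredients have earlier sources. The link between the supercooled Stefan problem and the obstacle (oxygen consumption) problem of \cite{cg} is classical. Duhamel identities for the once integrated empirical measure appear in \cite{dt,tt}. Lemma \ref{lem:nondeg} is a noisy form of Caffarelli's non-degeneracy estimate \cite{caf}, and the dyadic approximations in Section \ref{sec:clt} follow Campanato's method. The description of the named particles by reflection at $Y^b$, used in Section \ref{sec:name}, is in \cite{jet}.

\subsection{Open problems}
We have no closed form for $\Sigma(\lambda)$ when $\lambda\ne2$, and we do not prove convergence of moments. The time $t=0$ cannot in general be included in Theorem \ref{thm:clt}(b): for Poisson points of intensity $b^{-1}x^2dx$, the position $Y^b(0)$ is of order $b^{1/3}$. It would be interesting to describe this initial layer.

\section{The obstacle problem for $G^b$}\label{sec:obstacle}

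Every sequence $b\to0$ has a subsequence along which the quantities in our hypotheses converge jointly in law. These are $Q^b_0$, $Y^b(0)$, the integrals in Assumption \ref{asmp} for $\alpha=1,\frac12,\frac13,\dots$ and, where relevant, $\xi^b$. By Skorokhod's representation and conditioning, it thus suffices to prove our theorems for \emph{non-random} initial positions $x_i=X^b_i(0)$, and we assume this from now on.

We take $b$ small and write $W_i$ also for the rescaled Brownian motions. Put
\[
\eps:=\sqrt b,\qquad L:=\log(1/b),\qquad S_{T,R}:=[0,T]\times(-\infty,R],
\]
and let $\|\cdot\|_{T,R}$ be the supremum norm on $S_{T,R}$. By Assumption \ref{asmp}, $JQ^b_0\to J\mu$ in $\cX$. Since these functions vanish on $(-\infty,0]$,
\begin{equation}\label{eq:init}
\|P_\cdot JQ^b_0-P_\cdot J\mu\|_{T,R}\to0\qquad\text{for all }T,R .
\end{equation}
\emph{Caloric} means solving $v_t=\frac12v_{xx}$, and \emph{w.h.p.}\ means with probability tending to one as $b\to0$. For space-time points $\pi=(t,x)$ we use the distance $|\pi-\pi'|:=|t-t'|^{1/2}\vee|x-x'|$. The \emph{backward path} from $\pi_0=(t,x)$ is $\pi_r:=(t-r,B_r)$, $0\le r\le t$, where $B$ is an auxiliary Brownian motion started at $x$. The symbols $\mathbf P$ and $\mathbf E$ refer to $B$ alone.

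\begin{defn}
A continuous $G\ge0$ on $\R_+\times\R$ is a \emph{solution with input} $\Xi$ if
\[
G=\Xi-V_G,\qquad V_G(t,\cdot):=\int_0^tP_{t-s}\1_{\{G(s,\cdot)>0\}}\,ds .
\]
\end{defn}

The function $V_G$ is continuous, with $0\le V_G\le t$. By the strong Markov property, for any stopping time $\sigma\le t$,
\begin{equation}\label{eq:dynkin}
V_G(\pi_0)=\mathbf EV_G(\pi_\sigma)+\mathbf E\int_0^\sigma\1_{\{G(\pi_r)>0\}}\,dr .
\end{equation}

\begin{lemma}\label{lem:comp}
Let $G,G'$ be solutions with inputs $\Xi,\Xi'$. Set $D:=G-G'$ and $\Theta:=\Xi-\Xi'$.

\noindent
(a) On $[0,T]\times\R$ we have $|D-\Theta|\le\sup_S|\Theta|$, where $S\subset[0,T]\times\R$ is the set on which exactly one of $G,G'$ is positive (and $\sup_\emptyset=0$).

\noindent
(b) Let $\sigma\le t$ be a stopping time with $\mathbf E\sup_{r\le\sigma}|\Theta(\pi_r)|<\infty$. Then, for some stopping time $\sigma'\le\sigma$,
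\[
D(\pi_0)_+\le\mathbf E[D(\pi_\sigma)_+]+|\Theta(\pi_0)-\mathbf E\Theta(\pi_{\sigma'})| .
\]
\end{lemma}

\begin{proof}
Let $w:=D-\Theta=V_{G'}-V_G$. By \eqref{eq:dynkin}, $w(\pi_0)\le\mathbf Ew(\pi_{\sigma'})$ whenever the path avoids $\{G=0<G'\}$ before the stopping time $\sigma'$.

(a) Let $m:=\sup_S|\Theta|$, and let $\sigma'$ be the first time at which $w(\pi_r)\le m$. Then $\sigma'\le t$, because $w(0,\cdot)=0$. On $\{G=0<G'\}$ we have $w\le-\Theta\le m$, so the path avoids this set before $\sigma'$. Hence $w(\pi_0)\le m$. Now exchange $G$ and $G'$.

(b) Take $\sigma':=\sigma\wedge\inf\{r:D(\pi_r)\le0\}$. Then $G>0$ along the path before $\sigma'$, and $D(\pi_{\sigma'})\le D(\pi_\sigma)_+$.
\end{proof}

For $\pi=(t,x)$ define
\[
\varphi_\pi(s,z):=\Phi\Big(\frac{x-z}{\sqrt{t-s}}\Big)\1_{\{s<t\}},\qquad M^b(\pi):=-\eps\sum_i\int_0^t\varphi_\pi(s,X^b_i(s))\,dW_i(s).
\]
A linear combination of values of $M^b$ is the terminal value of a continuous martingale. Its bracket is $\int Q^b_s(\varphi(s,\cdot)^2)ds$, where $\varphi$ is the same combination of the kernels. If $t\vee t'-s\le4r^2$ and $x\vee x'\le x_0+r$, then with universal constants
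\begin{equation}\label{eq:kernel}
|\varphi_\pi-\varphi_{\pi'}|(s,z)\le C\Big(1\wedge\frac{|\pi-\pi'|}{|t-s|^{1/2}}\Big)e^{-c(z-x_0)_+^2/r^2}.
\end{equation}
Indeed, bound the two kernels separately when $t-s\le2|\pi-\pi'|^2$, and use the mean value theorem otherwise.

\begin{lemma}\label{lem:noise}
(a) Let $\omega(z):=e^{-z-\alpha z_+^2}$ with $\alpha>0$. Then $\sup_{s\le T}Q^b_s(\omega)$ is bounded in every $L^p$, uniformly in $b$.

\noindent
(b) The fields $M^b$ have continuous versions. For all $T,R$ these are tight in the space $C_0(S_{T,R})$ of continuous functions vanishing as $x\to-\infty$.

\noindent
(c) Almost surely, $G^b$ is a solution with input $P_tJQ^b_0+\eps M^b$.
\end{lemma}

\begin{proof}
(a) The function $\omega$ decreases, and $X^b_i(s)\ge x_i+m_i$ for $m_i:=\min_{[0,T]}W_i$. Splitting according to whether $m_i>-x_i/2$ gives $\|\omega(x_i+m_i)\|_p\le Ce^{-\alpha'x_i^2}$ for some $\alpha'>0$. Now apply Minkowski's inequality and Assumption \ref{asmp}.

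(b) Let $\pi,\pi'\in[0,T]\times[n-1,n]$ with $n\le R+1$, and use \eqref{eq:kernel} with $r=\sqrt T$ and $x_0=n$. For $\alpha$ small enough,
\[
|\varphi_\pi-\varphi_{\pi'}|^2(s,z)\le C|\pi-\pi'|\,|t-s|^{-1/2}e^n\omega(z).
\]
By (a) and the Burkholder--Davis--Gundy inequality,
\[
\|M^b(\pi)-M^b(\pi')\|_p\le C_pe^{n/2}|\pi-\pi'|^{1/2}.
\]
As $M^b(0,\cdot)=0$, the claim follows from Kolmogorov's criterion and summation over the integers $n\le R+1$.

(c) The function $f(s,z):=\E(x-z-W(t-s))_+$ satisfies $f_s+\frac12f_{zz}=0$ and $f_z=-\varphi_{(t,x)}$. Apply It\^o's formula to $bf(s,X^b_i(s))$, let $s\uparrow t$, and sum over $i$. The stochastic integrals converge in $L^2$ by (a). The leftmost rescaled particle has drift $1/b$, so the drift terms add up to $-\int_0^t\varphi_{(t,x)}(s,Y^b(s))ds$. This equals $-V_{G^b}(t,x)$, because $\{G^b(s,\cdot)>0\}=(Y^b(s),\infty)$. By continuity, the identity holds at all $(t,x)$ simultaneously.
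\end{proof}

Given $T$, we always take $R$ so large that $J\mu(R-2)>T+1$. Since $P_tJ\mu\ge J\mu$ by convexity, \eqref{eq:init} and Lemma \ref{lem:noise} show that w.h.p.\ $G^b(\cdot,R-2)>0$ on $[0,T]$. That is,
\begin{equation}\label{eq:YR}
\sup_{t\le T}Y^b(t)\le R-2\qquad\text{w.h.p.}
\end{equation}
The next lemma prevents even a single particle from lagging behind. For a compact set $K$ let $\dev(M,K):=\inf_\ell\sup_K|M-\ell|$. Here and below, $\ell$ ranges over the affine functions of $x$ alone.

\begin{lemma}\label{lem:nondeg}
W.h.p.\ the following holds for all $t\le T$ and $d>0$ such that either $d^2\le t$ or $Y^b(t)+2d\le Y^b(0)$. With $K:=[(t-d^2)_+,t]\times[Y^b(t),Y^b(t)+2d]$,
\[
d^2\le2\sup_KG^b+64L^2\eps\,\dev(M^b,K)+b^2 .
\]
\end{lemma}

\begin{proof}
Call $i$ bad if $|W_i(t)-W_i(s)|>L(\sqrt{t-s}\vee b^2)$ for some $s\le t\le T$. A grid of mesh $b^4$ shows that this has probability at most $Cb^{-8}e^{-cL^2}$. Also $\sum_i\Pb(x_i+m_i\le R)^{1/2}\le C/b$. By Cauchy--Schwarz, w.h.p.\ no bad particle visits $(-\infty,R]$ by time $T$. Following back in time the particle which is leftmost at time $t$, and using \eqref{eq:YR} and the sign of the drift, we get that w.h.p.
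\begin{equation}\label{eq:osc}
Y^b(s)\le Y^b(t)+L(\sqrt{t-s}\vee b^2)\qquad\text{for all }s\le t\le T .
\end{equation}

Assume \eqref{eq:osc}. We may suppose that $d>b$, so that $\delta:=d/(4L)\ge b^2$. In either case of the hypothesis $t\ge\delta^2$; in the second case this follows from \eqref{eq:osc} at $s=0$. Set $x:=Y^b(t)+d$. By \eqref{eq:osc}, $G^b>0$ on $[t-\delta^2,t]\times[x-\delta,x+\delta]$.

Run the backward path from $(t,x)$ until the first time $\sigma$ at which $G^b(\pi_r)=0$ or $|\pi_r-\pi_0|=d$. Then $\sigma\le t$, since in the second case $G^b$ vanishes on $K$ at time zero. We have $\mathbf E[\sigma+(B_\sigma-x)^2]=2\mathbf E\sigma$, and therefore
\[
\mathbf E\sigma\ge\delta^2/2,\qquad\mathbf P(G^b(\pi_\sigma)>0)\le2d^{-2}\,\mathbf E\sigma .
\]
Caloric functions, affine ones included, are martingales along the stopped path. So Lemma \ref{lem:noise}(c) and \eqref{eq:dynkin} give
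\[
0\le G^b(\pi_0)\le2d^{-2}\,\mathbf E\sigma\,\sup_KG^b-\mathbf E\sigma+2\eps\dev(M^b,K).
\]
Multiply by $d^2/\mathbf E\sigma$, which is at most $32L^2$.
\end{proof}

\section{Solving the Stefan problem: proof of Theorem \ref{thm:lln}}\label{sec:stefan}

We begin with two standard facts about the heat equation near a moving boundary.

\begin{lemma}\label{lem:survive}
Let $A>0$, $\beta\in[\frac12,1]$ and $B_0=d>0$. Put $\sigma:=\inf\{r:B_r\le-Ar^\beta\}$ and $\vartheta:=\sqrt\sigma\vee\sup_{r\le\sigma}|B_r|$. There are $C,\gamma>0$, depending only on $A$ and $\beta$, such that $\mathbf P(\vartheta\ge\rho)\le C(d/\rho)^\gamma$ for all $\rho\le1$. If $\beta>\frac12$, one may take $\gamma=1$.
\end{lemma}

\begin{proof}
Let $\beta=\frac12$. By scaling and the strong Markov property,
\[
\mathbf P(\vartheta>(2A+2)\rho)\le(1-c(A))\,\mathbf P(\vartheta>\rho)\qquad\text{for }\rho\ge d,
\]
with $c(A)>0$. Iterating this gives the claim.

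Let $\beta>\frac12$. Both $(B_t)_+$ and $\1_{\{\sigma>t\}}$ are increasing functions of the increments of $B$. By Harris' inequality and optional stopping,
\[
\sqrt{t/(2\pi)}\;\mathbf P(\sigma>t)\le\mathbf E[(B_t)_+;\sigma>t]\le d+A\,\mathbf E(\sigma\wedge t)^\beta .
\]
With $N:=\sup_{t\le t_0}\sqrt t\,\mathbf P(\sigma>t)$ we have $\mathbf E(\sigma\wedge t_0)^\beta\le CNt_0^{\beta-1/2}$. For small $t_0=t_0(A,\beta)$ it follows that $N\le Cd$ and $\mathbf E(\sigma\wedge t_0)^\beta\le Cd$. For $\rho^2\le t_0$, optional stopping then shows that $B$ reaches $\rho$ by time $\sigma\wedge\rho^2$ with probability at most $Cd/\rho$. It cannot reach $-\rho$ by that time if $t_0$ is small. This proves the bound for $\rho^2\le t_0$, and the remaining $\rho\le1$ follow by monotonicity.
\end{proof}

Given a curve $y$, let $K^y_r(t):=[t-r^2,t]\times[y(t)-r,y(t)+r]$.

\begin{lemma}\label{lem:grad}
Let $y$ be $A$-Lipschitz on $[t-r^2,t]$, with $Ar\le\frac18$. Let $v$ be continuous on $K^y_r(t)$, zero where $x\le y(s)$, caloric where $x>y(s)$, and such that $|v|\le m$. Then $v_x$ extends continuously to $K^y_{r/2}(t)\cap\{x\ge y(s)\}$, where $|v_x|\le Cm/r$. Moreover, for $\rho\le r$,
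\[
|v(s,x)-v_x(t,y(t)^+)\,(x-y(s))_+|\le Cm(\rho/r)^{3/2}\qquad\text{on }K^y_\rho(t).
\]
The constant $C$ is universal.
\end{lemma}

\begin{proof}
Scale to $r=1$. The function $\tilde v(s,x):=v(s,y(s)+x)$ solves $\tilde v_s=\frac12\tilde v_{xx}+y'\tilde v_x$, with bounded drift, and vanishes at $x=0$. The local $W^{2,1}_p$ estimate at a flat boundary and the parabolic Sobolev embedding \cite[Ch.~IV, \S\S9--10 and Ch.~II, \S3]{lsu} bound the parabolic $\frac12$-H\"older norm of $\tilde v_x$ on the smaller box by $Cm$. All the claims follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stefan}]
\emph{Step I: Existence and uniqueness.}
Uniqueness follows from Lemma \ref{lem:comp}(a). For existence, place particles at the quantiles $\mu^{-1}(ib)$, for $i\ge1$ with $ib<\mu(\R_+)$. These satisfy Assumption \ref{asmp}. By Lemma \ref{lem:noise} and \eqref{eq:init} we can choose realizations $G_n$ of $G^{b_n}$ whose inputs converge to $P_tJ\mu$ in every $\|\cdot\|_{T,R}$. For large $n$, $G_n>0$ on $[0,T]\times[R,\infty)$, so by Lemma \ref{lem:comp}(a) the sequence $G_n$ is Cauchy in these norms. Its limit $g\ge0$ is continuous, and is convex and non-decreasing in $x$. It satisfies \eqref{eq:g} with $\1_{\{g>0\}}$ replaced by a weak-$*$ limit $\chi$ of $\1_{\{G_n>0\}}$. Clearly $\chi=1$ a.e.\ on $\{g>0\}$. As $g\in W^{2,1}_{2,\rm loc}$ for $t>0$, we also have $\chi=\frac12g_{xx}-g_t=0$ a.e.\ on $\{g=0\}$. So \eqref{eq:g} holds.

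It follows that $\Omega=\{x>y(t)\}$ for an upper semi-continuous $y$ with values in $[-\infty,\infty)$, and that $y\le R-2$ on $[0,T]$. By \eqref{eq:g}, for $t>0$ the derivative $g_x$ is continuous, and in $\Omega$ the function $g$ is smooth, with $u=g_{xx}=2+2g_t$ caloric. In particular $Q_t$ has no atom at $y(t)$. The continuity of $g$ gives $Q_t\to\mu$ as $t\downarrow0$.

\smallskip
\emph{Step II: Density bounds.}
For $\eta>0$, the function $g(\cdot+\eta,\cdot)$ is a solution with input $P_tg(\eta,\cdot)$. By \eqref{eq:g}, Jensen's inequality and the vanishing of $J\mu$ on $(-\infty,y(0)]$,
\[
-\eta\1_{(y(0),\infty)}\le g(\eta,\cdot)-g(0,\cdot)\le P_\eta J\mu-J\mu ,
\]
and the right side is non-negative. Lemma \ref{lem:comp}(b) with $\sigma=t$, applied in both directions, yields
\begin{equation}\label{eq:timelip}
-\eta\,\Phi\Big(\frac{x-y(0)}{\sqrt t}\Big)\le g(t+\eta,x)-g(t,x)\le(P_{t+\eta}-P_t)J\mu(x).
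\end{equation}
Dividing by $\eta$ and letting $\eta\to0$ gives \eqref{eq:ubounds}. In particular $u\ge1$ for $y(t)<x\le y(0)$, so that
\[
(y(0)-y(t))_+^2\le2g(t,y(0))\le2P_tJ\mu(y(0)).
\]
Thus $y$ is locally bounded, and continuous at $0$. By \eqref{eq:ubounds} again, for $t$ in a compact subset of $(0,\infty)$ and bounded $d\ge0$,
\begin{equation}\label{eq:quad}
c\,d^2\le g(t,y(t)+d)\le Cd^2 .
\end{equation}

\smallskip
\emph{Step III: Regularity of the boundary.}
All bounds in this step are local in $(0,\infty)\times\R$. Suppose that for some $\gamma\in[0,1]$,
\begin{equation}\label{eq:gt}
|g_t(t,x)|\le C(x-y(t))^\gamma\qquad\text{in }\Omega .
\end{equation}
By \eqref{eq:timelip} this holds for $\gamma=0$. Let $x$ be the supremum, and $d$ the oscillation, of $y$ on $[s,t]$. By \eqref{eq:quad}, the Lipschitz function $g(\cdot,x)$ oscillates by at least $cd^2$ on $[s,t]$. By \eqref{eq:gt} it oscillates by at most $C(t-s)d^\gamma$. Hence $y$ is H\"older continuous with exponent $\beta=1/(2-\gamma)$.

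Conversely, suppose that $y$ is H\"older with exponent $\beta\in[\frac12,1]$ and constant $A$. The difference quotient $v_\eta:=\eta^{-1}(g(\cdot+\eta,\cdot)-g)$ is locally bounded, uniformly in small $\eta$. It vanishes at $(t-r,x)$ when $x\le y(t)-A\eta^\beta-Ar^\beta$. Stop the backward path when it enters this region or leaves a box of small fixed size. Lemmas \ref{lem:comp}(b) and \ref{lem:survive} give $|v_\eta(t,y(t)+d)|\le C(d+A\eta^\beta)^\gamma$. So \eqref{eq:gt} holds with the exponent of Lemma \ref{lem:survive}.

Starting from $\gamma=0$, we obtain in turn $\beta=\frac12$, some $\gamma>0$, some $\beta>\frac12$, then $\gamma=1$, and finally $\beta=1$. That is, $y$ is locally Lipschitz on $(0,\infty)$ and
\begin{equation}\label{eq:u2}
|u(t,x)-2|\le C(x-y(t))\qquad\text{in }\Omega .
\end{equation}
By Lemma \ref{lem:grad} applied to $(u-2)\1_\Omega$, the derivative $u_x$ is continuous up to the boundary. For $d>0$, the function $t\mapsto g_x(t,y(t)+d)$ has a.e.\ derivative $(\frac12u_x+uy')(t,y(t)+d)$. Integrate in $t$ and let $d\to0$. Since $g_x(t,y(t))=0$, we get the last equation of \eqref{eq:stefan} in integrated form. It follows that $y\in C^1((0,\infty))$.
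\end{proof}

\begin{rmk}\label{rmk:unif}
Let $(g^b,y^b)$ be the solution for the initial measure $Q^b_0$. On $[\tau,T]$ with $\tau>0$, the constants in \eqref{eq:quad} and \eqref{eq:u2} and the Lipschitz constant of the boundary depend on the initial measure only through $R$ and bounds on its Gaussian integrals. They are therefore uniform in small $b$. By \eqref{eq:init} and Lemma \ref{lem:comp}(a), $\|g^b-g\|_{T,R}\to0$. Since $\min_{t\le T}g(t,y(t)+\delta)>0$ for each $\delta>0$, this gives $\sup_{[0,T]}(y^b-y)_+\to0$. By \eqref{eq:quad} for $g^b$, it also gives $y^b\to y$ uniformly on $[\tau,T]$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
By \eqref{eq:init}, \eqref{eq:YR} and Lemmas \ref{lem:comp}(a) and \ref{lem:noise}, $\|G^b-g\|_{T,R}\to0$ in probability for all $T,R$. Convergence of convex functions implies that of their derivatives at the continuity points of the limiting derivative. So along a subsequence where the convergence is almost sure, $t_b\to t$ implies that the distribution functions of $Q^b_{t_b}$ converge to that of $Q_t$ at its continuity points. This proves the first claim. As in Remark \ref{rmk:unif}, we also get
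\begin{equation}\label{eq:upper}
\sup_{t\le T}\,(Y^b(t)-y(t))_+\to0\qquad\text{in probability.}
\end{equation}

For the lower bound fix $\delta,\tau>0$. Choose $d\le\delta\wedge\sqrt\tau$ such that $y$ oscillates by at most $\delta$ on subintervals of $[0,T]$ of length $d^2$. Suppose that $Y^b(t)\le y(t)-4\delta$ for some $t\in[d^2,T]$. Then $g=0$ on the box $K$ of Lemma \ref{lem:nondeg}, and on the event of that lemma
\[
d^2\le2\|G^b-g\|_{T,R}+64L^2\eps\|M^b\|_{T,R}+b^2 .
\]
W.h.p.\ this inequality fails. Under \eqref{eq:start} the same argument covers $t<d^2$, because then $Y^b(t)+2d\le y(0)-\delta\le Y^b(0)$ for small $b$.
\end{proof}

We close this section with the properties of the kernel \eqref{eq:k}. For the backward path from $(t,x)$, let $\sigma_y:=t\wedge\inf\{r\ge0:B_r\le y(t-r)\}$. Taking $B_r=x-W(t)+W(t-r)$ in the definition of $U^{s,z}$ gives
\begin{equation}\label{eq:dual}
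\psi(s,z;t,x)=\mathbf P(\sigma_y\ge t-s,\ B_{t-s}>z),\qquad z\ge y(s).
\end{equation}

\begin{lemma}\label{lem:k}
The derivative $k(s,z;t)$ exists and is continuous in $t>s$. It is Lipschitz in $z$, and $k+|k_z|\le Ce^{-cz^2}$, locally uniformly in $t>s$. It is positive when $s>0$. Finally, for $z\ge y(0)$,
\begin{equation}\label{eq:push}
\bar\Delta(t,z):=\E\max_{s\le t}\big(y(s)-z-W(s)\big)_+=\frac12\int_0^tk(0,z;s)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:dual} and Lemma \ref{lem:survive}, as a function of $(t,x)$ with $t>s$, $\psi$ is continuous, caloric in $\Omega$ and zero outside $\Omega$. It is at most $\mathbf P(B_{t-s}>z)$, and its increment between $z$ and $z'>z$ is at most $\mathbf P(z<B_{t-s}\le z')$ in absolute value. Lemma \ref{lem:grad} gives the first two assertions. It also gives the same bounds for $d^{-1}\psi(s,z;t,y(t)+d)$ and its $z$-derivative, uniformly in small $d$. For $s>0$, replace $y(t-r)$ in \eqref{eq:dual} by its upper bound $y(t)+Ar$. The explicit law of Brownian motion with drift, killed at a point, then shows that $k>0$.

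For $\psi=\psi(0,z;\cdot,\cdot)$ and $d>0$ we have
\[
\E[U^{0,z}_t\vee(y(t)+d)]=y(t)+d+\int_{y(t)+d}^\infty(1-\psi(t,x))\,dx .
\]
The function $1-\psi$ has Gaussian decay in $x$, and by interior estimates so do its derivatives. The $t$-derivative of the right side is therefore $(y'\psi+\frac12\psi_x)(t,y(t)+d)$. As $d\to0$ this tends to $\frac12k(0,z;t)$, locally uniformly in $t>0$. Since $\E U^{0,z}_t=z+\bar\Delta(t,z)$ and $\bar\Delta(0^+,z)=0$, we get \eqref{eq:push}.
\end{proof}

\section{Regularity at the edge: proof of Theorem \ref{thm:clt}}\label{sec:clt}

We prove both parts together. In case (a) set $(\bar g,\bar y):=(g^b,y^b)$ and $\xi^b=\xi=0$. In case (b) set $(\bar g,\bar y):=(g,y)$. In both cases $\xi=0$ on $(-\infty,y(0)]$; in case (b) this is due to \eqref{eq:start}. Let
\[
h:=Y^b-\bar y,\qquad D:=G^b-\bar g,\qquad Z^b(t,\cdot):=P_t\xi^b+M^b(t,\cdot).
\]
The inputs of $G^b$ and $\bar g$ differ by $\eps Z^b$. By Lemma \ref{lem:comp}(a) and \eqref{eq:YR}, w.h.p.
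\begin{equation}\label{eq:Dsup}
\|D\|_{T,R}\le2\eps\|Z^b\|_{T,R},
\end{equation}
and $\|Z^b\|_{T,R}$ is tight. Given $0<\tau<T$, let $A$ be a common Lipschitz constant for $y$ and $\bar y$ on $[\tau/2,T]$ (see Remark \ref{rmk:unif}). Fix $r_0\le\frac12$ with $8r_0^2\le\tau$ and $Ar_0\le\frac18$, and write $K_r(t):=K^{\bar y}_r(t)$.

We first show that at the edge the noise is close to an affine function, on all scales down to $\eps$.

\begin{lemma}\label{lem:edge}
The following variables are tight as $b\to0$:
\[
\Lambda^b_{\tau,T}:=\sup_{t\in[\tau,T]}\ \inf_\ell\ \sup_{r\in[\eps,r_0]}\ r^{-9/8}\sup_{K_r(t)}|M^b-\ell| .
\]
\end{lemma}

\begin{proof}
\emph{Step I: Mass near the edge.}
Take $\omega$ as in Lemma \ref{lem:noise}, with $\alpha$ small. Let $E_s$ be the event that $Q^b_s(\omega)\le N$ and $\sup_{x\le R}|D(s,x)|\le N\eps$. Let $\tilde M$ be defined as $M^b$, with the factor $\1_{E_s}$ inserted in the stochastic integrals. By Lemma \ref{lem:noise}(a) and \eqref{eq:Dsup}, for large $N$ and small $b$ all the events $E_s$, $s\le T$, occur with probability as close to one as we wish. In that case $\tilde M=M^b$ up to time $T$. So it suffices to treat $\tilde M$, with constants depending on $N$.

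Let $s\in[\tau/2,T]$ and $\delta\in[\eps,1]$. On $E_s$, the bound \eqref{eq:quad} gives
\begin{equation}\label{eq:mass0}
Q^b_s((-\infty,\bar y(s)+\delta])\le\delta^{-1/2}G^b(s,\bar y(s)+2\sqrt\delta)\le C\sqrt\delta .
\end{equation}
We deduce that on $E_s$, for $t\in[\tau,T]$, $s\le t$ and $\eps\vee\frac12\sqrt{t-s}\le\rho\le\sqrt T$,
\begin{equation}\label{eq:mass}
\int e^{-c(z-\bar y(t))_+^2/\rho^2}\,Q^b_s(dz)\le C\sqrt\rho .
\end{equation}
Indeed, for $\rho\ge r_0$ the integrand is at most $C\omega(z)$. For $\rho<r_0$ we have $s\ge\tau/2$ and $|\bar y(t)-\bar y(s)|\le\rho$. On $z\le\bar y(s)+1$ we then sum \eqref{eq:mass0} over intervals of length $\rho$, while on $z>\bar y(s)+1$ the integrand is at most $C\sqrt\rho\,\omega(z)$.

\smallskip
\emph{Step II: A single box.}
Fix $t\in[\tau,T]$ and $r\in[\eps,2r_0]$. Let $\ell$ be the affine function that agrees with $\tilde M(t,\cdot)$ at $\bar y(t)$ and at $\bar y(t)+r$. Take $\pi_1,\pi_2\in K_r(t)$ with $|\pi_1-\pi_2|=\eta r$, and let $t_1$ be the time coordinate of $\pi_1$. Let $\varphi$ be the kernel of $(\tilde M-\ell)(\pi_1)-(\tilde M-\ell)(\pi_2)$. With $\theta:=t-s$,
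\[
|\varphi(s,z)|\le
\begin{cases}
C\big(\eta+1\wedge(\eta r|t_1-s|^{-1/2})\big)\,e^{-c(z-\bar y(t))_+^2/r^2},&\theta\le4r^2,\\[2pt]
C\eta\,r^2\theta^{-1}\,e^{-c(z-\bar y(t))_+^2/\theta},&\theta>4r^2 .
\end{cases}
\]
The first bound comes from \eqref{eq:kernel}. The second is Taylor's formula, in which the term linear in $x$ cancels. By \eqref{eq:mass}, the corresponding bracket is at most
\[
C\eta r^2\sqrt r+C\eta^2r^4\int_{4r^2}^\infty\theta^{-2+1/4}\,d\theta\le C\eta\,r^{5/2}.
\]
So the increments of $r^{-5/4}(\tilde M-\ell)$ have $L^p$ norm at most $C_p\eta^{1/2}$. Kolmogorov's criterion on the rescaled box yields $\|\dev(\tilde M,K_r(t))\|_p\le C_pr^{5/4}$ for all $p$.

\smallskip
\emph{Step III: All boxes.}
For $r=2^{-n}r_0\ge\eps$, each $K_r(t)$ with $t\in[\tau,T]$ lies in one of the $O(r^{-2})$ boxes $K_{2r}(T-jr^2)$ with $T-jr^2\in[\tau,T]$. By Markov's inequality with $p=24$, the probability that $\dev(\tilde M,K_r(t))>\Lambda r^{9/8}$ for some such $r$ and $t$ is at most
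\[
C\Lambda^{-24}\sum_rr^{-2}r^{3}\le C\Lambda^{-24}.
\]
Off this event, fix $t$ and let $\ell_r$ attain $\dev(\tilde M,K_r(t))$. Then $|\ell_r-\ell_{r/2}|\le2\Lambda r^{9/8}$ on $K_{r/2}(t)$. Hence $|\ell_r-\ell_{r/2}|\le C\Lambda\rho\,r^{1/8}$ on $K_\rho(t)$ for every $\rho\ge r$. Summing over dyadic $r\le\rho$ shows that the affine function of the smallest scale is within $C\Lambda\rho^{9/8}$ of $\tilde M$ on $K_\rho(t)$, for all $\rho\in[\eps,r_0]$.
\end{proof}

Let $\varphi$ be a linear combination of the kernels $\varphi_\pi$. By Theorem \ref{thm:lln} and Lemma \ref{lem:noise}(a), the bracket $\int Q^b_s(\varphi^2)ds$ converges in probability to $\iint\varphi^2u$. The martingale central limit theorem and Lemma \ref{lem:noise}(b) then show that $M^b$ converges in law, in each $C_0(S_{T,R})$, to a continuous version of
\begin{equation}\label{eq:M}
M(\pi):=-\iint\varphi_\pi(s,z)\sqrt{u(s,z)}\;\cW(ds,dz).
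\end{equation}
Set $Z(t,\cdot):=P_t\xi+M(t,\cdot)$. We pass to a subsequence of any given sequence $b\to0$ and use Skorokhod's representation. We may thus assume that almost surely, for all rational $\tau,T,R$:
\begin{itemize}
\item $\|M^b-M\|_{T,R}\to0$ and $\|Z^b-Z\|_{T,R}\to0$, while $\Lambda^b_{\tau,T}$ stays bounded;
\item $Y^b\to y$ uniformly on $[\tau,T]$, and $(Y^b-y)_+\to0$ uniformly on $[0,T]$;
\item \eqref{eq:Dsup} and the conclusion of Lemma \ref{lem:nondeg} hold for all small $b$.
\end{itemize}
We shall prove that $h/\eps\to\zeta$ locally uniformly, almost surely. From here on, constants may depend on the realization and on $\tau,T$, but not on $b$. The key estimate compares $G^b$ with translates of $\bar g$. Write
\[
D_a(s,x):=G^b(s,x)-\bar g(s,x-a).
\]

\begin{lemma}\label{lem:key}
Let $b$ be small, $t\in[\tau,T]$, $H\in[\eps,r_0]$ and $|a|\le H$.

\noindent
(a) If $|h(t)|\le H$, then
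\[
|h(t)-a|^2\le C\sup_{K_H(t)}|D_a|+CL^2\eps H^{9/8}.
\]
(b) If $0<r\le r_0$ and $|h|\le H$ on $[t-r^2,t]$, then
\[
\sup_{K_H(t)}|D_a|\le CH\Big(\frac1r\sup_{K_{r\vee H}(t)}|D_a|+\eps r^{1/8}\Big).
\]
\end{lemma}

\begin{proof}
(a) If $h(t)\ge a$, then \eqref{eq:quad} gives
\[
c\,(h(t)-a)^2\le\bar g(t,Y^b(t)-a)=-D_a(t,Y^b(t)).
\]
Otherwise apply Lemma \ref{lem:nondeg} with $d:=(a-h(t))/3\le H$. Its box $K$ lies in $K_H(t)$. Since $Ad^2\le d$, the box also lies to the left of the curve $\bar y+a$, so $G^b=D_a$ on $K$. Finally, $\dev(M^b,K)\le CH^{9/8}$ and $b^2\le\eps H^{9/8}$.

(b) We may assume that $H<r/2$. On $K_r(t)$ the function $D_a$ vanishes wherever $x\le\bar y(s)-H$. Run the backward path from $\pi_0\in K_H(t)$ until the first time $\sigma$ at which it enters this region or exits $K_r(t)$. The path starts at most $3H$ to the right of the Lipschitz curve $\bar y-H$. So by Lemma \ref{lem:survive}, for $\rho\in[H,r]$ it exits $K_\rho(t)$ by time $\sigma$ with probability at most $CH/\rho$. In particular,
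\[
\mathbf E|D_a(\pi_\sigma)|\le\frac{CH}r\sup_{K_r(t)}|D_a| .
\]
The inputs of $G^b$ and $\bar g(\cdot,\cdot-a)$ differ by $\eps(M^b-\ell)$ plus a caloric function, where $\ell$ is the affine function provided at time $t$ by the bound on $\Lambda^b_{\tau,T}$. The caloric part does not contribute to the last term in Lemma \ref{lem:comp}(b), whereas
\[
\mathbf E\sup_{r'\le\sigma}|M^b-\ell|(\pi_{r'})\le CH^{9/8}+C\int_H^r\rho^{1/8}\,\frac H\rho\,d\rho\le CHr^{1/8}.
\]
Apply Lemma \ref{lem:comp}(b) to $D_a$ and to $-D_a$.
\end{proof}

\begin{prop}\label{prop:rate}
For all small $b$, $\sup_{[\tau,T]}|h|\le C\eps$.
\end{prop}

\begin{proof}
Lemma \ref{lem:key}(a) with $a=0$ and $H=r_0$, together with \eqref{eq:Dsup}, gives $|h|\le CL\sqrt\eps$ on $[\tau,T]$. Let $t$ maximize $\sqrt{t-\tau}\,|h(t)|$ over $[\tau,T]$; we may assume that the maximum is positive. Set $H:=\sqrt2\,|h(t)|$ and $r:=r_0\sqrt{(t-\tau)/T}$. Then $r^2\le(t-\tau)/2$, so that $|h|\le H$ on $[t-r^2,t]$. If $H\ge\eps$, the two parts of Lemma \ref{lem:key} and \eqref{eq:Dsup} give
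\[
H^2\le CH\eps\big(r^{-1}+r^{1/8}+L^2H^{1/8}\big).
\]
By the first bound $L^2H^{1/8}\to0$, and hence $rH\le C\eps$. This is also true if $H<\eps$. By the choice of $t$, it follows that $|h|\le C\eps$ on $[2\tau,T]$. Since $\tau$ is arbitrary, we are done.
\end{proof}

We turn to the limit of $D/\eps$. It is obtained from $Z$ by imposing a Dirichlet condition on the moving boundary:
\[
\cD(\pi_0):=Z(\pi_0)-\mathbf E[Z(\pi_{\sigma_y});\,\sigma_y<t],\qquad\pi_0=(t,x).
\]
Thus $\cD=0$ off $\Omega$, while $\cD-Z$ is caloric in $\Omega$ and bounded up to any finite time. By Lemma \ref{lem:survive}, $\cD$ is continuous for $t>0$. It is continuous at $t=0$ as well. Indeed, $|\cD-Z|(t,x)$ is at most $\sup\{|Z(s,z)|:s\le t,\ z\le y(s)\}$, which tends to zero with $t$ because $\xi=0$ on $(-\infty,y(0)]$.

\begin{lemma}\label{lem:field}
$\|D/\eps-\cD\|_{T,R}\to0$.
\end{lemma}

\begin{proof}
Let $\hat y:=Y^b\vee\bar y\vee y$, which tends to $y$ uniformly on $[0,T]$. The function $(D/\eps-Z^b)-(\cD-Z)$ is bounded and continuous on $[0,T]\times\R$. It vanishes at $t=0$ and is caloric in $\{x>\hat y(t)\}$. By the maximum principle, it suffices to show that $\cD$ and $D/\eps$ tend to zero uniformly on $\{t\le T,\ x\le\hat y(t)\}$.

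For $\cD$ this follows from continuity. For $D/\eps$ and $t\ge\tau$, use \eqref{eq:Dsup} and Lemma \ref{lem:key}(b) with $a=0$, $r=r_0$ and
\[
H:=\eps+\sup_{[\tau/2,T]}(|h|+|y-\bar y|)\to0 .
\]
For $t\le\tau$, Lemma \ref{lem:comp}(a) bounds $|D|/\eps$ on our set by $2\sup\{|Z^b(s,z)|:s\le\tau,\ z\le\hat y(s)\}$. This vanishes when $b\to0$ followed by $\tau\to0$.
\end{proof}

\begin{lemma}\label{lem:slope}
The derivative $\zeta(t):=-\frac12\cD_x(t,y(t)^+)$ exists and is bounded on $[\tau,T]$. For $t\in[\tau,T]$ and $r\le r_0$,
\begin{equation}\label{eq:slope}
|\cD(s,x)+2\zeta(t)(x-y(s))_+|\le Cr^{9/8}\qquad\text{on }K^y_r(t).
\end{equation}
For each $t>0$, the variable $\zeta(t)$ is almost surely given by \eqref{eq:zeta}.
\end{lemma}

\begin{proof}
Passing to the limit in the bound on $\Lambda^b_{\tau,T}$ gives $\dev(M,K^y_r(t))\le Cr^{9/8}$ for all $r\le r_0$. Let $r_n:=2^{-n}r_0$. Let $v_n$ be the caloric function in $\Omega\cap K^y_{r_n}(t)$ that agrees with $\cD$ on the parabolic boundary, extended by zero off $\Omega$. For every affine $\ell$, the function $\cD-v_n-(M-\ell)$ is caloric in this domain, with boundary values $\ell-M$. Hence $|\cD-v_n|\le Cr_n^{9/8}$ on $K^y_{r_n}(t)$.

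Put $e_0:=v_0$ and $e_j:=v_j-v_{j-1}$, so that $|e_j|\le Cr_j^{9/8}$ on $K^y_{r_j}(t)$. By Lemma \ref{lem:grad}, the slopes $a_j:=(e_j)_x(t,y(t)^+)$ satisfy $|a_j|\le Cr_j^{1/8}$, and on $K^y_{r_n}(t)$,
\[
\Big|\cD(s,x)-(x-y(s))_+\sum_{j\ge0}a_j\Big|\le Cr_n^{9/8}+C\sum_{j\le n}r_j^{9/8}\Big(\frac{r_n}{r_j}\Big)^{3/2}+Cr_n\sum_{j>n}r_j^{1/8}.
\]
The right side is at most $Cr_n^{9/8}$. This proves \eqref{eq:slope}, with $\zeta(t)=-\frac12\sum_ja_j$.

To identify $\zeta(t)$, note that by the strong Markov property and \eqref{eq:dual}, for $s<t$ and $z\ge y(s)$,
\[
\varphi_{\pi_0}(s,z)-\mathbf E\varphi_{\pi_{\sigma_y}}(s,z)=\psi(s,z;t,x).
\]
Likewise, the contribution of $P_t\xi$ to $\cD(t,x)$ is $\mathbf E[\xi(B_t);\sigma_y=t]$. By \eqref{eq:M} and the stochastic Fubini theorem, almost surely
\begin{equation}\label{eq:Drep}
\begin{aligned}
\cD(t,x)=&-\int_{y(0)}^\infty\xi(z)\,\psi_z(0,z;t,x)\,dz\\
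&-\int_0^t\!\int_{y(s)}^\infty\psi(s,z;t,x)\sqrt{u(s,z)}\;\cW(ds,dz).
\end{aligned}
\end{equation}
Take $x=y(t)+d$, divide by $-2d$ and let $d\to0$ along a sequence. By the bounds in the proof of Lemma \ref{lem:k}, the first term converges to the integral term of \eqref{eq:zeta}. The Wiener integrals therefore converge almost surely, and hence, being Gaussian, in $L^2$. So the kernels $\psi/d$ converge in $L^2(u\,dz\,ds)$, necessarily to their pointwise limit $k$. Thus \eqref{eq:zeta0} is well defined and \eqref{eq:zeta} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
By Proposition \ref{prop:rate} and Lemma \ref{lem:slope}, some $C_1\ge1$ bounds both $|h|/\eps$ and $|\zeta|$ on $[\tau/2,T]$, for all small $b$. Fix $r\le r_0/2$. For $t\in[\tau,T]$ take $a:=\eps\zeta(t)$ and $H:=C_1\eps$. By \eqref{eq:u2}, on $K_r(t)$ we have
\[
\bar g(s,x)-\bar g(s,x-a)=2a(x-\bar y(s))_++O(\eps r^2+\eps^2).
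\]
For small $b$, $K_r(t)\subset K^y_{2r}(t)$. Since $\bar y\to y$, Lemma \ref{lem:field} and \eqref{eq:slope} give
\[
\sup_{K_r(t)}|D_a|\le\eps\,(Cr^{9/8}+o(1)),
\]
uniformly in $t\in[\tau,T]$. Inserting this in Lemma \ref{lem:key}, we find that
\[
\limsup_{b\to0}\ \sup_{t\in[\tau,T]}|h(t)/\eps-\zeta(t)|^2\le Cr^{1/8},
\]
with $C$ independent of $r$. Let $r\to0$. Then $h/\eps\to\zeta$ locally uniformly on $(0,\infty)$, and in particular $\zeta$ is continuous. By Lemma \ref{lem:slope} its law does not depend on the subsequence, which proves the convergence in (a) and (b). The variance of $\zeta_0(t)$ is finite by the same lemma, and positive by Lemma \ref{lem:k} and \eqref{eq:ubounds}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ppp}]
Assumption \ref{asmp} and \eqref{eq:start} hold with $\mu(dx)=\lambda\,dx$ on $\R_+$. Comparing Theorem \ref{thm:lln} with \cite[Theorem 1.2]{cdss} gives $u=u_\star$ and $y(t)=\kappa\sqrt t$. For $x\ge0$,
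\[
\xi^b(x)=\int_0^xb^{-1/2}\big(Q^b_0([0,z])-\lambda z\big)\,dz .
\]
By Donsker's theorem the integrand converges in law, locally uniformly, to $\sqrt\lambda\,\tilde W(z)$ for a standard Brownian motion $\tilde W$. Its $L^1$ norm is at most $1+\sqrt{\lambda z}$, which controls the tails in $\cX$. Hence $\xi^b$ converges in law in $\cX$ to $\xi(x)=\sqrt\lambda\int_0^{x_+}\tilde W(z)dz$. Two integrations by parts turn \eqref{eq:zeta} into
\[
\zeta(t)=\zeta_0(t)-\frac{\sqrt\lambda}2\int_0^\infty\Big(\int_x^\infty k(0,z;t)\,dz\Big)d\tilde W(x).
\]
Apply Theorem \ref{thm:clt}(b) with $b=n^{-1/2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:name}}\label{sec:name}

We pass from time averages to fixed times by the following monotonicity.

\begin{lemma}\label{lem:mono}
For any non-random initial configuration in \eqref{eq:sde} and $t>0$, the probability $\Pb(I(t)=i)$ is non-increasing in $i$. For each $n$, $\Pb(I(t)\le n)$ is non-increasing in $t>0$.
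\end{lemma}

\begin{proof}
By absolute continuity with respect to independent Brownian motions, there are almost surely no ties at a given positive time. Hence the set of times with a tie is Lebesgue-null. Fix $i<j$, and exchange the paths of $X_i$ and $X_j$, together with their driving increments, from their first meeting time onward. The result again solves \eqref{eq:sde} from the same configuration, so it has the same law. On $\{I(t)=j\}$ the two particles have met by time $t$. Therefore $\Pb(I(t)=j)\le\Pb(I(t)=i)$, and for $t'>t$,
\[
\Pb(I(t)=j,\ I(t')=i)\le\Pb(I(t)=i,\ I(t')=j).
\]
Summing over $i\le n<j$ gives $\Pb(I(t')\le n<I(t))\le\Pb(I(t)\le n<I(t'))$, which is the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:name}]
Let $\Delta_i(t):=b^{-1}\int_0^t\1_{\{I^b(s)=i\}}ds$. We have $X^b_i=x_i+W_i+\Delta_i\ge Y^b$, and $\Delta_i$ grows only when $X^b_i=Y^b$. By Skorokhod's reflection lemma,
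\[
\Delta_i(t)=\max_{s\le t}\big(Y^b(s)-x_i-W_i(s)\big)_+ .
\]
Replacing $Y^b$ by $y$ changes each of these variables by at most $\sup_{[0,t]}|Y^b-y|$, which tends to zero in probability by Theorem \ref{thm:lln}. After the replacement they are independent, with means $\bar\Delta(t,x_i)$ and uniformly bounded variances. Further, $x_{\lceil q'/b\rceil}\to\mu^{-1}(q')$ for a.e.\ $q'<\mu(\R_+)$. Hence, in probability,
\[
\int_0^t\1_{\{bI^b(s)\le q\}}\,ds=b\sum_{i\le q/b}\Delta_i(t)\to\int_0^q\bar\Delta(t,\mu^{-1}(q'))\,dq' .
\]
In view of \eqref{eq:push}, this is part (b).

The same argument applies to the sum over $\{i:x_i\le N\}$, when $\mu(\{N\})=0$. On the event \eqref{eq:YR}, the other particles contribute at most $b\sum_{x_i>N}(R-x_i-\min_{[0,t]}W_i)_+$. By Assumption \ref{asmp}, the mean of this sum tends to zero as $N\to\infty$, uniformly in $b$. Since $b\sum_i\Delta_i(t)=t$, we conclude that $\int\bar\Delta(t,z)\mu(dz)=t$ for all $t$. Lemma \ref{lem:k} allows us to differentiate in $t$, which shows that $f_t$ has total mass one.

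Finally, take expectations in (b). The functions $t\mapsto\int_0^t\Pb(bI^b(s)\le q)ds$ are concave by Lemma \ref{lem:mono}, and their limit is continuously differentiable on $(0,\infty)$ by Lemma \ref{lem:k}. So the derivatives converge:
\[
\Pb(bI^b(t)\le q)\to\int_0^qf_t(q')\,dq'\qquad\text{for every }t>0 .
\]
The function $q\mapsto b^{-1}\Pb(I^b(t)=\lceil q/b\rceil)$ is non-increasing, again by Lemma \ref{lem:mono}. The same concavity argument in the variable $q$ gives the local limit in (a).
\end{proof}

\end{document}
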